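\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem*{remark}{Remark}
\newtheorem*{question}{Question}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Lo}{\mathcal{L}_0}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title{The {\L}ojasiewicz Exponent of\\ an Arbitrary Isolated Singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f:(\C^n,0)\to(\C,0)$ have an isolated critical point which is not a Morse point. We give a formula for the {\L}ojasiewicz exponent $\Lo(f)$ in terms of the multiplicities and Euler characteristics of the divisors of an embedded resolution. It holds in every dimension and needs no weights and no non-degeneracy condition. We also prove that the smallest ball carrying all the vanishing cycles of $\{f=t\}$ has radius of order exactly $|t|^{1/(\Lo(f)+1)}$.

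It follows that $\Lo$ is preserved by every topological right equivalence that changes the distance to the origin by a bounded factor. For surfaces the whole sequence $\mu^*$ is preserved, which characterizes Whitney equisingularity. Finally, we answer Teissier's question on the constancy of $\Lo$ affirmatively for families with a right trivialization that is Lipschitz at the origin, and for families in which some member is semiquasihomogeneous.
\end{abstract}

\section{Introduction}

The {\L}ojasiewicz exponent $\Lo(f)$ of an isolated singularity $f:(\C^n,0)\to(\C,0)$ is the least $\theta$ such that
\[
\|\nabla f(z)\|\geqslant C\|z\|^{\theta}
\]
near $0$, for some $C>0$. It is a rational number, at least $1$, and it equals $1$ only at a Morse point. Since the definition involves derivatives, it is not clear how much of the geometry of $f$ is needed to recover $\Lo(f)$. \textsc{Teissier} \cite{Tei77} asked whether it is constant in $\mu$-constant families.

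For $n=2$ the picture is complete. The exponent is determined by the contacts of the branches (\textsc{Kuo} and \textsc{Lu} \cite{KL77}, see also \cite{Tei77}), and it can be read from the rupture divisors of an embedded resolution (\textsc{L\^e}, \textsc{Michel} and \textsc{Weber} \cite{LMW91}). For $n\geqslant3$ one can compute it from a generic polar curve \cite{Tei77}, which is again defined by derivatives. Formulas free of derivatives are known for special classes. \textsc{Brzostowski} \cite{Brz14} proved that a semiquasihomogeneous function of degree $1$, with weights $l_i\in(0,1/2]$, has $\Lo(f)+1=\max(1/l_i)$. He deduced that $\Lo$ is constant in small topologically trivial deformations of such a function. For non-degenerate deformations of surfaces see \cite{BKO21}.

We treat all isolated singularities at once. Let $E_i$ be the divisors over $0$ in an embedded resolution of $f$ that factors through the blow-up of $0$. Let $N_i$ and $b_i$ be the orders of $f$ and of the maximal ideal along $E_i$, and let $E_i^\circ$ be the open stratum of $E_i$. Unless $f$ is a Morse function,
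\begin{equation}\label{main}
\Lo(f)+1=\max\Bigl\{q:\ \sum_{N_i/b_i=q}N_i\,\chi(E_i^\circ)\neq0\Bigr\}.
\end{equation}
The terms $N_i\chi(E_i^\circ)$ are those of \textsc{A'Campo}'s formula for the Euler characteristic of the Milnor fibre \cite{AC75}. Combining his method with \textsc{L\^e}'s count of polar points \cite{Le73}, we write each sum in (\ref{main}) as an alternating sum of polar multiplicities (Proposition \ref{alt}). The difficulty is cancellation, which does make some polar quotients invisible in higher dimensions (Example \ref{ex}). Proposition \ref{growth} shows that this never happens to the largest one.

We then turn to invariance. It is known that $\Lo$ is preserved by bi-Lipschitz right equivalence (see \textsc{Bivi\`a-Ausina} and \textsc{Fukui} \cite{BF14}), since such an equivalence preserves $\|\nabla f\|$ up to constants. For the multiplicity, control of $\|z\|$ and $|f|$ is enough (\textsc{Comte}, \textsc{Milman} and \textsc{Trotman} \cite{CMT02}), while a homeomorphism alone is not, by the examples announced in \cite{OAI26}. We show that for right equivalences the control of $\|z\|$ is enough for $\Lo$ too, although it gives no pointwise information about the gradient. We make no claim about homeomorphisms without such control.

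The main results are Theorems \ref{formula}--\ref{radial} and Corollaries \ref{surf}--\ref{member}.

\section{Definitions and Known Facts}

A \emph{singularity} is a holomorphic germ $f:(\C^n,0)\to(\C,0)$ with an isolated critical point at $0$. We assume $n\geqslant2$, except when restricting $f$ to a line. We write $\m$ for the maximal ideal, $J(f)$ for the Jacobian ideal and $B_r$ for the closed ball of radius $r$. We fix a small Milnor ball $B_\varepsilon$ and put $F_t:=f^{-1}(t)\cap B_\varepsilon$. The Milnor number of the restriction of $f$ to a generic $k$-plane is $\mu^{(k)}$, with $\mu^{(0)}=1$ and $\mu^{(n)}=\mu$. These numbers form the sequence $\mu^*$. Homology has rational coefficients.

\begin{definition}\label{def}
Let $f$ be a singularity, defined on a small neighbourhood $U$ of $0$.
\begin{itemize}
\item A \emph{resolution} of $f$ is a proper modification $\pi:Y\to U$, bijective over $\{f\neq0\}$, such that $Y$ is smooth, $\m\mathcal O_Y$ is invertible and $\{f\circ\pi=0\}$ has simple normal crossings. For each irreducible component $E_i$ of $\pi^{-1}(0)$ we put $N_i:=\ord_{E_i}f$ and $b_i:=\ord_{E_i}\m$. We let $E_i^\circ$ be the set of points of $E_i$ lying on no other component of $\{f\circ\pi=0\}$, and define
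\[
A_q(f):=\sum_{N_i/b_i=q}N_i\,\chi(E_i^\circ),\qquad q\in\mathbb Q.
\]
\item For a generic linear form $\ell$, the \emph{polar curve} $\Gamma$ is given by $df\wedge d\ell=0$. It is reduced. The \emph{polar quotient} of a branch of $\Gamma$, with primitive parametrization $\gamma$, is
\[
q(\gamma):=1+\frac{\ord(\nabla f\circ\gamma)}{\ord\gamma}.
\]
We put $m_q(f):=\sum_{q(\gamma)=q}\ord\gamma$. The same number for the restriction of $f$ to a generic $k$-plane is denoted by $m_q^{(k)}$. For $k=1$ the polar curve is the whole line.
\item For small $\tau>0$, the \emph{vanishing radius} $r_f(\tau)$ is the infimum of those $r\leqslant\varepsilon$ for which $H_{n-1}(F_t\cap B_r)\to H_{n-1}(F_t)$ is onto whenever $|t|=\tau$.
\end{itemize}
\end{definition}

We will see that $A_q(f)$ does not depend on $\pi$. The following facts are due to Teissier \cite{Tei73,Tei77}.

\begin{theorem}\label{T}
Let $\ell$ be generic and $H:=\{\ell=0\}$.
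\begin{enumerate}
\item[(a)] $f|_H$ is a singularity, and $J(f|_H)$ and $J(f)\mathcal O_H$ have the same integral closure.
\item[(b)] Every branch $\gamma$ of $\Gamma$ has $\ord(\ell\circ\gamma)=\ord\gamma$ and $\ord(f\circ\gamma)=q(\gamma)\ord\gamma$. Moreover $\sum_q m_q(f)=\mu^{(n-1)}$.
\item[(c)] The largest polar quotient is $\Lo(f)+1$.
\end{enumerate}
\end{theorem}

We use integration with respect to the Euler characteristic in the following form (see \cite[Ch.~1--2]{Sch03}). Let $W$ be a closed subanalytic set and $h$ a holomorphic function with $h(p)=0$. Put
\[
\psi_h(W,p):=\chi\bigl(W\cap h^{-1}(t)\cap B_\delta(p)\bigr),\qquad 0<t\ll\delta\ll1.
\]
The balls may be replaced by the sublevel sets of any continuous subanalytic function $\geqslant0$ that vanishes only at $p$. Nearby cycles commute with proper direct images. Hence, for a resolution $\pi$ of $f$,
\begin{equation}\label{euler}
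\psi_f(W,0)=\int_{\pi^{-1}(0)}\psi_{f\circ\pi}(\pi^{-1}W,p)\,d\chi(p).
\end{equation}

The next two theorems are needed only for the applications to families. A \emph{family} $(f_s)$ is a holomorphic family of singularities at $0$, parametrized by a disc.

\begin{theorem}\label{fam}
Let $(f_s)$ be a $\mu$-constant family.
\begin{enumerate}
\item[(a)] \emph{\cite{Tei77,Plo10}} On a punctured neighbourhood of any $s_0$, the number $\Lo(f_s)$ is constant and at least $\Lo(f_{s_0})$.
\item[(b)] \emph{\cite{Tei73,BS76}} The family of zero sets is Whitney equisingular if and only if $\mu^*$ is constant. In that case $|\partial f_s/\partial s|\leqslant C\|z\|\,\|\nabla f_s\|$ near each point of the $s$-axis.
\end{enumerate}
\end{theorem}

For a holomorphic $n$-form $\omega$, let $\alpha(\omega)$ be the least $\alpha$ such that a term $t^{\alpha-1}(\log t)^k$ occurs in some period of $\omega/df$ on $F_t$. This order function induces a filtration of $\Omega^n/df\wedge\Omega^{n-1}$. Its jumps $\alpha_1\leqslant\dots\leqslant\alpha_\mu$ form the \emph{spectrum} of $f$. The following is due to \textsc{Varchenko} (see \cite[Ch.~13--14]{AGV88} and \cite{SS85}).

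\begin{theorem}\label{V}
The spectrum is constant in $\mu$-constant families. For a sum of singularities in separate variables, $\alpha(\omega\wedge\omega')=\alpha(\omega)+\alpha(\omega')$, and $\alpha_1$ is additive. If $f+sh$ is a $\mu$-constant family, then $\alpha(h\,dz)\geqslant\alpha_1+1$, where $dz=dz_1\wedge\dots\wedge dz_n$.
\end{theorem}

\section{Results}

Throughout, $L:=\Lo(f)$. We first show that, at the largest polar quotient, the polar multiplicities grow at least geometrically with the dimension of the section.

\begin{proposition}\label{growth}
We have $m_q^{(k)}=0$ for $q>L+1$ and all $k$, and
\[
m_{L+1}^{(k)}\geqslant L\cdot m_{L+1}^{(k-1)}\qquad(2\leqslant k\leqslant n).
\]
\end{proposition}

\begin{proof}
Take a projective modification $Z\to U$, bijective outside $0$, such that $Z$ is smooth, the exceptional divisor has simple normal crossings, and
\[
\m\mathcal O_Z=\mathcal O_Z\bigl(-\textstyle\sum b_DD\bigr),\qquad
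J(f)\mathcal O_Z=\mathcal O_Z\bigl(-\textstyle\sum c_DD\bigr).
\]
Here $D$ runs over the exceptional prime divisors. Locally on $Z$, both $\|z\|$ and $\|\nabla f\|$ are comparable to moduli of monomials. Therefore $L=\max c_D/b_D$.

Let $x$ and $y$ be the first Chern classes of $\m\mathcal O_Z$ and $J(f)\mathcal O_Z$. These line bundles are generated by the coordinates and by the partial derivatives of $f$, respectively. We claim that
\begin{equation}\label{int}
m_q^{(k)}=\sum_{c_D/b_D=q-1}b_D\,(D\cdot x^{n-k}y^{k-1}).
\end{equation}

Let $k=n$. The polar curve is cut out by $n-1$ generic linear combinations of the partial derivatives. By Bertini's theorem its strict transform is smooth, and it meets each $D$ transversally in $(D\cdot y^{n-1})$ points lying on no other exceptional component. Each such point gives one branch $\gamma$, with $\ord\gamma=b_D$ and $\ord(\nabla f\circ\gamma)=c_D$. This proves (\ref{int}) for $k=n$.

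For $k<n$ we use induction on $n$. The strict transform $H'$ of a generic hyperplane $H$ has class $x$. It is smooth and transversal to all intersections of the divisors $D$. By Theorem \ref{T}(a) the norms of $\nabla(f|_H)$ and $(\nabla f)|_H$ are comparable, so $J(f|_H)\mathcal O_{H'}$ equals the invertible ideal $J(f)\mathcal O_{H'}$. Thus $H'\to H$ is a modification of the same kind for $f|_H$. Its exceptional divisors are the components of the sets $D\cap H'$, with the same numbers $b_D$ and $c_D$. So (\ref{int}) for $f|_H$ gives (\ref{int}) for $f$.

The first assertion now follows from $c_D/b_D\leqslant L$. For the second, note that $y-Lx$ is the class of the effective $\mathbb Q$-divisor
\[
R:=\sum(Lb_D-c_D)D.
\]
If $c_D/b_D=L$, then $D$ is not a component of $R$, so $R|_D$ is effective. Since $x$ and $y$ are nef on the projective manifold $D$,
\[
(D\cdot x^{n-k}y^{k-1})-L\,(D\cdot x^{n-k+1}y^{k-2})=(R|_D\cdot x^{n-k}y^{k-2})\geqslant0.
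\]
Multiply by $b_D$, sum over all such $D$, and apply (\ref{int}).
\end{proof}

Now fix any resolution $\pi$ of $f$. For generic $\ell$, the divisor of $\ell\circ\pi$ is $\sum b_iE_i+\widetilde H$. Near $\pi^{-1}(0)$, the hypersurface $\widetilde H$ is smooth and transversal to all strata of $\{f\circ\pi=0\}$. The next lemma is A'Campo's computation, applied to parts of the Milnor fibre.

\begin{lemma}\label{cut}
Let $c>0$ be a rational number different from all $N_i/b_i$. Then
\begin{align}
\psi_f\bigl(\{\|z\|^c\leqslant|f|\},0\bigr)&=\sum_{N_i/b_i<c}N_i\,\chi(E_i^\circ),\label{in}\\
\psi_f\bigl(\{|\ell|^c\geqslant|f|\},0\bigr)&=\sum_{N_i/b_i>c}N_i\,\chi(E_i^\circ\setminus\widetilde H).\label{out}
\end{align}
\end{lemma}

\begin{proof}
In the first case put $\rho:=\|z\|$ and $\Delta:=\{f\circ\pi=0\}$. In the second put $\rho:=|\ell|$ and $\Delta:=\{f\circ\pi=0\}\cup\widetilde H$. We compute the integrand of (\ref{euler}) at a point $p\in\pi^{-1}(0)$. Choose coordinates at $p$ in which $\Delta=\{w_1\cdots w_k=0\}$. Then
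\[
f\circ\pi=u\,w^{\nu},\qquad\rho\circ\pi=v\,|w^{\beta}|,\qquad\nu,\beta\in\mathbb N_0^k,
\]
where $u$ is a holomorphic unit and $v$ is positive and real analytic.

Suppose that $\nu$ and $\beta$ are linearly independent. Choose $a,a'\in\mathbb R^k$ with $\langle\nu,a\rangle=\langle\beta,a'\rangle=1$ and $\langle\nu,a'\rangle=\langle\beta,a\rangle=0$. In the real analytic coordinates $w_ju^{a_j}v^{a'_j}$ (for $j\leqslant k$) we have $u=v=1$.

Suppose that they are dependent. Then $\nu=(N_i/b_i)\beta$ for some $E_i$ through $p$. As $c\neq N_i/b_i$, the inequality between $\rho^c$ and $|f|$ holds either at all points near $p$ outside $\Delta$, or at none. In this case we only arrange $u=1$.

In both cases the local fibre, taken in a polydisc, misses $\Delta$ and is invariant under the group $\{\theta\in(S^1)^k:\theta^\nu=1\}$. If $k\geqslant2$, this group contains a circle that acts freely, so the integrand is $0$. If $k=1$, then $p$ lies on a single $E_i$ and on no other component of $\Delta$. The local fibre then consists of $N_i$ polydiscs if the inequality holds near $p$, and it is empty otherwise. Now (\ref{euler}) gives both formulas.
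\end{proof}

\begin{proposition}\label{alt}
For every $q$ and every resolution,
\[
A_q(f)=q\sum_{k=1}^n(-1)^{k-1}m_q^{(k)}.
\]
In particular $\sum_qA_q(f)/q=\sum_{k=0}^{n-1}(-1)^k\mu^{(k)}$.
\end{proposition}

\begin{proof}
In one variable both sides equal $q$ if $q=\ord f$, and vanish otherwise. Let $n\geqslant2$. The map $\widetilde H\to H$ is a resolution of $f|_H$. Its divisors over $0$ are the components of the sets $E_i\cap\widetilde H$, with the same numbers $N_i$ and $b_i$. So the right side of (\ref{out}) equals $\sum_{q>c}\bigl(A_q(f)-A_q(f|_H)\bigr)$.

Assume also that $c$ is not a polar quotient. We compute the left side of (\ref{out}) as in \cite{Le73}, in the neighbourhood $B_\delta\cap\{|\ell|\leqslant\eta\}$, where $\eta=\delta^M$ and $M$ is large. For $0<t\ll\eta$ the map
\[
\ell:\ f^{-1}(t)\cap B_\delta\cap\{t^{1/c}\leqslant|\ell|\leqslant\eta\}\longrightarrow\{t^{1/c}\leqslant|\ell|\leqslant\eta\}
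\]
is proper, and its restriction to $\partial B_\delta$ is a submersion. Its critical points are the points of $\Gamma$ in the source. Each of them changes the Euler characteristic of a fibre by $(-1)^{n-1}$ times the intersection multiplicity of $\Gamma$ and $f^{-1}(t)$ at that point.

A branch $\gamma$ meets $f^{-1}(t)$ in $q(\gamma)\ord\gamma$ points, where $|\ell|$ is comparable to $t^{1/q(\gamma)}$. These points lie in the source exactly when $q(\gamma)>c$. The target is an annulus and has Euler characteristic $0$. Hence
\[
\sum_{q>c}\bigl(A_q(f)-A_q(f|_H)\bigr)=(-1)^{n-1}\sum_{q>c}q\,m_q^{(n)}.
\]
This holds for all but finitely many rational $c>0$. Therefore $A_q(f)-A_q(f|_H)=(-1)^{n-1}q\,m_q^{(n)}$, and the formula follows by induction. The last assertion follows from Theorem \ref{T}(b).
\end{proof}

\begin{theorem}\label{formula}
Let $f:(\C^n,0)\to(\C,0)$ be a singularity which is not a Morse point. Then, for every resolution of $f$,
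\[
\Lo(f)=\max\{q:A_q(f)\neq0\}-1.
\]
Moreover $(-1)^{n-1}A_{L+1}(f)\geqslant(L-\frac1L)\,m_{L+1}(f)>0$.
\end{theorem}

\begin{proof}
Propositions \ref{growth} and \ref{alt} give $A_q(f)=0$ for $q>L+1$. Put $d_k:=m^{(k)}_{L+1}$. Since $L>1$, Proposition \ref{growth} gives $0\leqslant d_1\leqslant\dots\leqslant d_{n-1}\leqslant d_n/L$. Thus
\[
\frac{(-1)^{n-1}A_{L+1}(f)}{L+1}=(d_n-d_{n-1})+(d_{n-2}-d_{n-3})+\dots\geqslant\Bigl(1-\frac1L\Bigr)d_n.
\]
Finally $d_n>0$ by Theorem \ref{T}(c).
\end{proof}

\begin{example}\label{ex}
(a) The minimal resolution of $z_1^2+z_2^3$ has three divisors, with $(N_i,b_i,\chi(E_i^\circ))$ equal to $(2,1,1)$, $(3,1,1)$ and $(6,2,-1)$. So $A_2=2$, $A_3=-3$ and $\Lo=2$.

(b) For a Morse point $A_2=1+(-1)^{n-1}$, and all other $A_q$ vanish. The exception in Theorem \ref{formula} is therefore needed exactly for even $n$.

(c) Smaller polar quotients can be invisible. On the space $\C^9$ of $3\times3$ matrices let $f:=\det+g$, where $g$ is a generic quartic form. Blow up $0$, and then resolve without modifying the open part $\mathbb P^8\setminus\{\det=0\}=\mathrm{PGL}_3(\C)$ of the first divisor. That divisor is the only one with $N_i/b_i=3$, so $A_3(f)=3\chi(\mathrm{PGL}_3(\C))=0$. However, the gradient map of $\det$ is dominant, so $3$ is a polar quotient by (\ref{int}).
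\end{example}

By (\ref{in}), the number $A_q(f)$ is the Euler characteristic of the part of $F_t$ at distance about $|t|^{1/q}$ from the origin. This suggests that the topology of $F_t$ is completed at distance $|t|^{1/(L+1)}$. We prove that this is already so for the middle homology, and up to constant factors.

\begin{theorem}\label{size}
For every singularity $f$ there are $C_1,C_2>0$ such that, for small $\tau>0$,
\[
C_1\,\tau^{1/(\Lo(f)+1)}\leqslant r_f(\tau)\leqslant C_2\,\tau^{1/(\Lo(f)+1)}.
\]
\end{theorem}

\begin{proof}
\emph{The upper bound.} The critical points of $\|z\|$ on the fibres of $f$ lie in the set $\mathcal M$ of points $z\ne0$ with $\nabla f(z)=\lambda\bar z$ for some $\lambda\in\C$. Along a real analytic arc $\gamma$ in $\mathcal M$ tending to $0$ we have $(f\circ\gamma)'=\lambda\sum\bar\gamma_j\gamma_j'$, and the last sum has order $2\ord\gamma-1$. Hence
\[
\ord(f\circ\gamma)=\ord(\nabla f\circ\gamma)+\ord\gamma\leqslant(L+1)\ord\gamma.
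\]
By the curve selection lemma, $|f|\geqslant C\|z\|^{L+1}$ on $\mathcal M\cap B_\varepsilon$. So $\|z\|$ has no critical points on $F_t$ of norm at least $C_2|t|^{1/(L+1)}$, for a suitable $C_2$. Thus $F_t$ deformation retracts onto its intersection with the ball of that radius.

\emph{The lower bound.} Let $t>0$ be small. Suppose that, for some $r<\varepsilon$, the homology in degree $n-1$ of both $F_t$ and $F_{-t}$ is carried by $B_r$. Put
\[
K^+:=f^{-1}([0,t])\cap B_r,\qquad K^-:=f^{-1}([-t,0])\cap B_r.
\]
These sets are contractible. Indeed, by \cite[Lemma 5.9]{Mil68} there is a vector field on $B_\varepsilon\setminus f^{-1}(0)$ along which $\arg f$ is constant while $|f|$ and $\|z\|$ decrease. It retracts $K^+$ onto $f^{-1}([0,t'])\cap B_r$ with $t'>0$ arbitrarily small. The latter set retracts onto the cone $f^{-1}(0)\cap B_r$. The same applies to $K^-$. Hence there are $n$-chains $S^\pm_1,\dots,S^\pm_\mu$ in $K^\pm$ whose boundaries lie in $F_{\pm t}$ and form a basis of $H_{n-1}(F_{\pm t})$.

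The matrix of intersection numbers $(S_i^+\cdot S_j^-)$ is invertible. To see this, consider the contractible tube $T:=B_\varepsilon\cap\{|f|\leqslant t\}$. Its boundary is the union of the two halves $\partial_\pm:=\partial T\cap\{\pm\operatorname{Re}f\geqslant0\}$, which retract onto $F_{\pm t}$. So the chains $S_i^\pm$ form bases of $H_n(T,\partial_\pm)$. These two spaces are dual under intersection, by Lefschetz duality.

Next we perturb $f$. Let $\gamma(u)$ be a polar branch with $q(\gamma)=L+1$, and let $m:=\ord\gamma$. Along $\gamma$ we have $df=\lambda(u)\,d\ell$, where $\ord\lambda=Lm$. The function $g:=f-\lambda(u)\ell$ has a critical point at $\gamma(u)$. Integrating $(f\circ\gamma)'=\lambda\,(\ell\circ\gamma)'$ gives
\[
g(\gamma(u))=\Bigl(\frac1{L+1}-1\Bigr)\lambda(u)\,\ell(\gamma(u))\,(1+o(1))=\kappa u^{(L+1)m}(1+o(1)),\qquad\kappa\neq0.
\]
Choose $u$ with $\kappa u^{(L+1)m}=2t$. Then $\operatorname{Re}g(\gamma(u))>t$, and
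\[
|f-g|\leqslant C'\,t^{L/(L+1)}\,r\quad\text{on }B_r,
\]
where $C'$ does not depend on $t$ or $r$. Assume, for a contradiction, that $r<t^{1/(L+1)}/(4C')$. Then $|f-g|<t/4$ on $B_r$.

Fix a small $\delta>0$, independent of $t$, and work in the tube $B_\varepsilon\cap\{|g|\leqslant\delta\}$. For small $t$, the restriction of $g$ to $\partial B_\varepsilon$ is a submersion on this tube. Also, $g$ has exactly $\mu$ critical points in it, counted with multiplicity. By Picard--Lefschetz theory, the dimension of
\[
V:=H_n\bigl(\{\operatorname{Re}g>-t/2\},\{\operatorname{Re}g>t/2\}\bigr)
\]
is the number of those critical points with $-t/2<\operatorname{Re}g\leqslant t/2$. The point $\gamma(u)$ is not among them, so $\dim V<\mu$.

Each $S_i^+$ defines a class in $V$. Each $S_j^-$ misses $\{\operatorname{Re}g>t/2\}$, and its boundary misses $\{\operatorname{Re}g>-t/2\}$. So intersection with $S_j^-$ is a linear form on $V$. The matrix $(S_i^+\cdot S_j^-)$ therefore has rank less than $\mu$, a contradiction. We may take $C_1:=1/(4C')$.
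\end{proof}

We pass to the question of invariance. Two singularities $f$ and $g$ are called \emph{radially equivalent} if $f=g\circ\Phi$ for a germ of a homeomorphism $\Phi$ of $(\C^n,0)$ satisfying $C^{-1}\|z\|\leqslant\|\Phi(z)\|\leqslant C\|z\|$. Nothing beyond continuity is required of $\Phi$ and $\Phi^{-1}$ outside the origin.

\begin{theorem}\label{radial}
Let $f$ and $g$ be singularities in $n$ variables.
\begin{enumerate}
\item[(a)] Suppose that $f=g\circ\Phi$ for a germ of a homeomorphism with $\|\Phi(z)\|\leqslant C\|z\|^{a}$, where $a>0$. Then
\[
\Lo(f)+1\geqslant a\,(\Lo(g)+1).
\]
\item[(b)] If $f$ and $g$ are radially equivalent, they have the same {\L}ojasiewicz exponent, the same numbers $A_q$, and the same value of $\sum_{k=0}^{n-1}(-1)^k\mu^{(k)}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Choose a Milnor ball $B_\varepsilon$ for $f$, and Milnor balls for $g$ with $B_{\varepsilon'}\subset\Phi(B_\varepsilon)\subset B_{\varepsilon''}$. For small $t\ne0$, the inclusion of $g^{-1}(t)\cap B_{\varepsilon'}$ in $g^{-1}(t)\cap B_{\varepsilon''}$ is a homotopy equivalence, and it factors through $\Phi(F_t)$. So $\Phi$ maps $H_{n-1}(F_t)$ onto $H_{n-1}(g^{-1}(t)\cap B_{\varepsilon''})$. Hence $r_g(\tau)\leqslant Cr_f(\tau)^a$, and Theorem \ref{size} gives the inequality.

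(b) Equality of the exponents follows from (a), applied to $\Phi$ and $\Phi^{-1}$. For small $t>0$ put
\[
X_c:=f^{-1}(t)\cap B_{t^{1/c}},\qquad Y_c:=g^{-1}(t)\cap B_{t^{1/c}}.
\]
Consider the pairs $(t,r)$ such that $t>0$ and $r$ is a critical value of $\|z\|$ on $F_t$. They form a subanalytic set with finite fibres over $t$. Near $t=0$ it consists of finitely many curves, on each of which $r$ is comparable to a rational power of $t$. The same holds for $g$.

So there is a finite set $Q$ with the following property. If $[c_1,c_4]\subset(0,\infty)$ misses $Q$ and $t$ is small, then all inclusions among the sets $X_c$ with $c\in[c_1,c_4]$ are homotopy equivalences, and likewise for the sets $Y_c$. We enlarge $Q$ so that it contains the quotients $N_i/b_i$ of chosen resolutions of $f$ and $g$.

Take rational numbers $c_1<c_2<c_3<c_4$ in such an interval. For small $t$,
\[
\Phi(X_{c_1})\subset Y_{c_2}\subset\Phi(X_{c_3})\subset Y_{c_4}.
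\]
Both composites of two consecutive inclusions induce isomorphisms in homology. Hence so does the middle inclusion, and $\chi(Y_{c_2})=\chi(X_{c_3})$. By (\ref{in}) we get $\sum_{q<c}A_q(f)=\sum_{q<c}A_q(g)$ for all positive $c\notin Q$. Thus $A_q(f)=A_q(g)$ for all $q$. The last assertion follows from Proposition \ref{alt}.
\end{proof}

\begin{corollary}\label{surf}
Radially equivalent singularities in three variables have the same sequence $\mu^*$. A family $(f_s)$ of such singularities is Whitney equisingular near $s=0$ if and only if $f_s$ is radially equivalent to $f_0$ for all small $s$.
\end{corollary}

\begin{proof}
The number $\mu^{(3)}$ is a topological invariant. The order $\mu^{(1)}+1$ of $f$ is the largest $d$ with $|f|\leqslant C\|z\|^d$, so radial equivalence preserves it. By Theorem \ref{radial}(b) it also preserves $1-\mu^{(1)}+\mu^{(2)}$. This proves the first assertion. By Theorem \ref{fam}(b), it also proves the ``if'' part.

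Conversely, in a Whitney equisingular family use Kuo's vector field
\[
\frac{\partial}{\partial s}-\frac{\partial f_s}{\partial s}\cdot\frac{\overline{\nabla f_s}}{\|\nabla f_s\|^2}.
\]
By Theorem \ref{fam}(b), its $z$-component has norm at most $C\|z\|$. Its flow along a segment from $0$ to $s$ preserves the value $f_s(z)$ and changes $\log\|z\|$ by a bounded amount. This flow is a radial equivalence.
\end{proof}

\begin{remark}
No uniformity in $s$ is assumed in Corollary \ref{surf}. In particular, in the topologically trivial family of \textsc{Brian\c con} and \textsc{Speder} \cite{BS75}, where $\mu^{(2)}$ jumps, the special member is not radially equivalent to the nearby ones. We do not know whether the characterization of Whitney equisingularity extends to $n\geqslant4$.
\end{remark}

We finish with the question recalled in the Introduction.

\begin{question}[Teissier \cite{Tei77}]
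Is $\Lo(f_s)$ constant in a $\mu$-constant family $(f_s)$?
\end{question}

We give two conditions under which it is, both valid in every dimension. The first involves only a one-sided estimate at one point.

\begin{corollary}\label{lip}
Suppose that for every small $s$ there is a germ of a homeomorphism $\Phi_s$ with $f_s\circ\Phi_s=f_0$ and $\|\Phi_s(z)\|\leqslant C_s\|z\|$. Then $\Lo(f_s)=\Lo(f_0)$ for small $s$.
\end{corollary}

\begin{proof}
The family is $\mu$-constant, so $\Lo(f_s)\geqslant\Lo(f_0)$ by Theorem \ref{fam}(a). The opposite inequality is Theorem \ref{radial}(a).
\end{proof}

The second condition extends \cite[Corollary 4]{Brz14} from small deformations of a semiquasihomogeneous germ to its degenerations. It rests on the following estimate.

\begin{lemma}\label{gap}
If $\mu\geqslant2$, then $\alpha_2-\alpha_1\geqslant1/(L+1)$.
\end{lemma}

\begin{proof}
Let $h\in\m$, and take integers $0<k<p$ with $k/(p-k)>L$. Consider
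\[
G_s(z,u):=f(z)+u^p+s\,u^kh(z),\qquad|s|\leqslant1.
\]
Choose $c$ with $L/k<c<1/(p-k)$. On the boundary of the set $\{\|z\|\leqslant r,\ |u|\leqslant r^c\}$ we have
\begin{align*}
\|\nabla_zG_s\|&\geqslant Cr^L-O(r^{ck})&&\text{if }\|z\|=r,\\
|\partial G_s/\partial u|&\geqslant p\,r^{c(p-1)}-O(r^{c(k-1)+1})&&\text{if }|u|=r^c.
\end{align*}
Both bounds are positive for all small $r$, uniformly in $s$. So $0$ is the only critical point of $G_s$ in a fixed neighbourhood, and the family $(G_s)$ is $\mu$-constant. By Theorem \ref{V},
\[
\alpha(h\,dz)+\frac{k+1}p\geqslant\alpha_1+\frac1p+1.
\]
Letting $(p-k)/p$ increase to $1/(L+1)$, we get $\alpha(h\,dz)\geqslant\alpha_1+1/(L+1)$. The forms $h\,dz$ with $h\in\m$ span a subspace of codimension one in $\Omega^n/df\wedge\Omega^{n-1}$, and the lemma follows.
\end{proof}

\begin{corollary}\label{member}
If some member of a $\mu$-constant family $(f_s)$ is semiquasihomogeneous, then $\Lo(f_s)$ is constant on the whole parameter disc.
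\end{corollary}

\begin{proof}
We may assume $\mu\geqslant2$. Normalize the weights of that member so that its degree is $1$ and $l_i\in(0,1/2]$. Put $l:=\min l_i$, so that $l<1/2$. By \cite[Theorem 3 and the proof of Corollary 4]{Brz14}, we have $\Lo(f_s)=1/l-1$ on a non-empty open set of parameters. By Theorem \ref{fam}(a), this equality holds outside a discrete set, and $\Lo(f_s)\leqslant1/l-1$ everywhere.

The spectrum of the semiquasihomogeneous member consists of the numbers $\sum(a_i+1)l_i$, where $z^a$ runs over a monomial basis of the Milnor algebra of its principal part \cite{AGV88}. The Jacobian ideal of the principal part has no non-zero elements of weighted degree below $1/2$. So a variable of weight $l$ is non-zero in that algebra, and $\alpha_2-\alpha_1=l$. By Theorem \ref{V} the same is true for every $f_s$. Lemma \ref{gap} now gives $\Lo(f_s)\geqslant1/l-1$ for all $s$.
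\end{proof}

\end{document}
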